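\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\tS}{\widetilde S}
\newcommand{\tN}{\widetilde N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sn}{\mathsf n}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}

\title{Diffusive and superdiffusive central limit theorems for\\ geodesic flows on nonpositively curved graph manifolds}
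\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem, for Liouville measure and every H\"older observable, for the geodesic flow on Gromov's nonpositively curved graph manifolds. The normalisation is explicit. It ranges from $t^{1/2}$ to $(t\log t)^{1/2}$ according to the shape of the metric near the gluing tori, and it can be superdiffusive when there is no flat collar. We also prove weak invariance principles. The manifolds are three-dimensional, and their degenerate sets have positive topological entropy. The main ingredient is a distortion estimate for the Jacobian of the exponential map that is uniform in the angles at which geodesics cross the tori.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

On a closed manifold of negative curvature, H\"older observables of the geodesic flow satisfy the central limit theorem (CLT) and the weak invariance principle (WIP) with respect to Liouville measure~\cite{DP84,Ratner}. Much less is known once zero curvature is allowed. On a rank one manifold the flow is ergodic on the regular set~\cite{BB82,Burns83,Pesin}, and for surfaces the complementary degenerate set has recently been shown to be null~\cite{RRW}. Limit laws were obtained by Lima, Matheus and Melbourne for two families of surfaces. In the first, a single flat closed geodesic leaves the CLT in its standard form~\cite{LMM24}. In the second, a flat cylinder leads to the normalisation $(t\log t)^{1/2}$~\cite{LMM25}, as for the infinite horizon Lorentz gas~\cite{SV07}.

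The authors of~\cite{LMM25} see no obstruction in principle to higher dimensions, but keep to surfaces because the geometric prerequisites are missing. In their examples the degenerate set consists of closed geodesics, and skipping a neighbourhood of it leaves a uniformly hyperbolic map. From dimension three on, the degenerate set can be far larger. The basic examples are Gromov's graph manifolds~\cite{Gromov}, which have long served as a test case for the theory~\cite{BCFT,CK02}. Here \emph{every} unit vector lies in a plane of zero curvature, and the degenerate set has positive topological entropy. Hyperbolicity arises only because the flat direction turns when a geodesic passes from one piece to the next, and it can turn arbitrarily little. In this paper we determine the limit laws for these manifolds. To our knowledge, they are the first for Liouville measure on a closed rank one manifold of dimension greater than two whose geodesic flow is not Anosov.

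\vspace{1ex}
We now describe the manifolds. A \emph{base} is a compact connected $C^\infty$ surface $S$ with nonempty geodesic boundary and the following two properties.
\begin{itemize}
\item The boundary circles have disjoint collars $0\le y\le a$ with metric $dy^2+f(y)^2d\theta^2$, where the \emph{profile} $f$ is convex and $f-1$ vanishes to infinite order at $0$. Both $a$ and $f$ may depend on the circle.
\item The curvature is negative on the \emph{core}, the complement of the sets $\{y<a\}$.
\end{itemize}
A \emph{piece} is a flat circle bundle over a base, locally isometric to $S\times\R$, whose boundary components are tori. Glue finitely many pieces along their boundary tori, by isometries that do not match the fibre directions, to obtain a closed connected manifold $N$. It is smooth, nonpositively curved and of rank one. We call $N$ a \emph{Gromov manifold}. In the simplest example, $S$ is a torus with one hole and two copies of $S\times\mathbb S^1$ are glued by exchanging the circle factors.

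Let $g_t$ be the geodesic flow on $M=T^1N$ and $\mu$ the normalised Liouville measure. For H\"older $v:M\to\R$, put $v_t=\int_0^tv\circ g_s\,ds$.

The two collars adjacent to a gluing torus $T$ form a \emph{neck}, on which $T$ acts by isometries. Let $\bar v$ be the average of $v$ under this action. For a unit vector transverse to a gluing torus, let $\psi\in(0,1]$ be its normal component, and let $A_v$ be the integral of $\bar v$ along the corresponding crossing of the neck. Let $\nu$ be the flux measure on these vectors, so that $d\mu=d\nu\,dt$. Define
\[
\Lambda_v(t)=\int_{\{\psi\ge t^{-1/2}\}}A_v^2\,d\nu .
\]
Since $A_v=O(\psi^{-1})$, we have $\Lambda_v(2t)-\Lambda_v(t)=O(1)$. So $\Lambda_v(t)=O(\log t)$, and $\Lambda_v$ is either bounded or slowly varying.

\begin{ltheorem}[Standard/Nonstandard CLT]\label{thm:CLT}
Let $N$ be a Gromov manifold, and let $v$ be H\"older with $\int v\,d\mu=0$.

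If $\Lambda_v$ is bounded, there exists $\sigma_v^2\ge0$ such that $t^{-1/2}v_t\to_d \cN(0,\sigma_v^2)$ as $t\to\infty$.

If $\Lambda_v$ is unbounded, then $(t\Lambda_v(t))^{-1/2}v_t\to_d \cN(0,1)$ as $t\to\infty$.
\end{ltheorem}

The growth of $\Lambda_v$ can be read off from the profiles. For a gluing torus $T$, let $w_T(s)$ be the width of the part of its neck where $f-1\le s^{-2}$, counting both sides. The \emph{flat collar} of $T$ is the part where $f=1$; it may be just $T$. Let $v_T(\beta)$ be the average of $v$ over the unit vectors in the flat collar that are parallel to $T$ with direction $\beta$. Set
\[
L_T(t)=\int_1^{\sqrt t}w_T(s)^2\,\frac{ds}s,\qquad L=\sum_TL_T,\qquad
I_T(v)=\frac{\area T}{2\pi\vol N}\int_0^{2\pi}v_T(\beta)^2\,d\beta .
\]

\begin{ltheorem}[Normalisation]\label{thm:norm}
For every H\"older $v$,
\[
\Lambda_v(t)=\sum_TI_T(v)L_T(t)+o(L(t))+O(1)\quad\text{as }t\to\infty.
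\]
\end{ltheorem}

\begin{ltheorem}[WIP]\label{thm:WIP}
Let $v$ be H\"older with $\int v\,d\mu=0$. If $\Lambda_v$ is unbounded, then the processes $t\mapsto(n\Lambda_v(n))^{-1/2}v_{nt}$ converge weakly in $C[0,1]$ to standard Brownian motion. If $L$ is bounded, then the processes $t\mapsto n^{-1/2}v_{nt}$ converge weakly to Brownian motion with variance~$\sigma_v^2$.
\end{ltheorem}

\begin{rmk}
A flat collar of width $W>0$ gives $L_T(t)\sim\frac12W^2\log t$, which is the three-dimensional counterpart of~\cite[Theorems~A and~B]{LMM25}. However, smoothness forces every profile to be infinitely flat at $0$, so a Gromov manifold is close to this threshold even without flat collars. Suppose that $f(y)=1+\exp(-y^{-\gamma})$ near $0$ in all collars, and that $I_T(v)>0$ for some $T$. Up to a constant, the normalisation is then
\[
t^{1/2}\ \ (\gamma<2),\qquad (t\log\log t)^{1/2}\ \ (\gamma=2),\qquad t^{1/2}(\log t)^{1/2-1/\gamma}\ \ (\gamma>2).
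\]
\end{rmk}

\begin{rmk}
We do not prove a CLT for arbitrary rank one manifolds, nor a rate of decay of correlations. For graph manifolds, the local product structure is forced by nonpositive curvature~\cite{CK02,Leeb}. Our restrictions are the symmetry of the collars and the negative curvature of the cores.
\end{rmk}

The Chernov axioms used in~\cite{LMM24,LMM25} are not available here, and we do not use any regularity of the Green bundles. We write the Jacobian of a geodesic segment as a determinant, and show that each crossing of a piece distorts it by a bounded amount, however degenerate the crossing. Bounded losses of this kind are then outweighed by the small probability of degenerate crossings.

Several ideas are borrowed. The coding by walls is that of Croke and Kleiner~\cite{CK02}. The envelopes in Section~\ref{sec:size} are in the spirit of the oscillation norms in~\cite{Saussol}. The cuts in Section~\ref{sec:F} are modelled on those of Ornstein--Zernike theory~\cite{CIV}. The last step uses Gordin's martingale method~\cite{Gordin}; the nonstandard CLT for Gibbs--Markov maps goes back to Aaronson and Denker~\cite{AD01b}. The reduction to single long excursions follows the pattern of~\cite{BCD11,LMM25}.

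Section~\ref{sec:geom} collects the geometry, and Section~\ref{sec:base} treats the geodesic flow on a base. The distortion estimate is proved in Section~\ref{sec:jac}. In Section~\ref{sec:size} we bound the probability of several degenerate crossings, and in Section~\ref{sec:F} we construct a Gibbs--Markov first return map. Section~\ref{sec:abstract} contains an abstract limit theorem, from which Theorems~\ref{thm:CLT}--\ref{thm:WIP} are deduced in Section~\ref{sec:pf}.

\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean $|A|\le CB$, and $A\approx B$ means $A\ll B\ll A$. Up to the end of Section~\ref{sec:size}, constants depend only on $N$. We write $\delta$ for the derivative along a smooth one-parameter family of unit speed geodesics, parametrised so that the variation field $J$ is perpendicular. For a nonnegative quadratic form $Q$, the inequality $|\delta Q|\ll hQ$ means $-ChQ\le\delta Q\le ChQ$.

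\section{Nonpositively curved graph manifolds}\label{sec:geom}

\subsection{Jacobians and energy forms}

All Jacobi fields are perpendicular. In nonpositive curvature, the norm of a Jacobi field is convex. For a geodesic segment from $p$ to $q$, let $\Jac(p,q)$ be the absolute value of the determinant of $J'(p)\mapsto J(q)$, on Jacobi fields with $J(p)=0$. The \emph{energy} of a normal field $Z$ is $\int(|Z'|^2-\langle R(Z,\gamma')\gamma',Z\rangle)$. The \emph{energy form} of the segment is the least energy as a function of the two boundary values. It is a nonnegative quadratic form.

Divide the segment into subsegments with Jacobians $\Jac_i$ and energy forms $Q_i$. Regard $Q=\sum Q_i$ as a form in the values at the interior division points, the values at $p$ and $q$ being zero. Then
\begin{equation}\label{eq:det}
\Jac(p,q)=\det Q\,\prod_i\Jac_i .
\end{equation}
For two subsegments this is the constancy of the Wronskian, and the general case follows by induction. We will use that a bound $|\delta Q|\ll hQ$ survives minimisation over some of the variables.

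Suppose that geodesics are parametrised by their intersections $p,q$ with two transverse hypersurfaces, and let $\sn(p),\sn(q)$ be the normal components of the velocity. Up to a constant factor, the flux measure is
\begin{equation}\label{eq:flux}
\Jac(p,q)^{-1}\,\sn(p)\,\sn(q)\,dA(p)\,dA(q).
\end{equation}

\subsection{Collars}\label{ss:collar}

Let $\tS$ be the universal cover of a base, and let $\kappa\ge0$ be minus its curvature. The collars lift to disjoint convex \emph{strips}, each lying between a boundary line and a curve $\{y=a\}$ called a \emph{gate}. The lift of the core is also called the core. On $\tS$ we write $j$ for Jacobians and $E$ for energy forms.

In a strip, $\kappa=f''/f$, and a geodesic has a Clairaut constant $c=f^2\theta'$. Put $s=(f^2-c^2)^{1/2}=f|y'|$. When $y$ is increasing,
\begin{equation}\label{eq:s}
y''=c^2f'/f^3,\qquad s'=f'(y),\qquad s''=\kappa s,\qquad \delta c=\pm(sJ'-s'J).
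\end{equation}
A geodesic that enters a strip and returns to its gate has $|c|\ge1$; we call this a \emph{bounce}. A geodesic with $|c|<1$ runs between the gate and the boundary line, which it meets at an angle $\phi\in(0,\pi)$ with $c=\cos\phi$; we call this a \emph{half-neck}.

For a half-neck, the values of $s$ at the boundary and at the gate are $s_w=\sin\phi$ and $s_g\approx1$. Set
\[
\ell=\int_0^a\frac{f}{s}\,dy,\qquad I=\int_0^a\frac f{s^3}\,dy,\qquad \ell^*=s_w^2I .
\]
Here $\ell$ is the length. Writing a normal field as a multiple of the Jacobi field $s$, we find
\begin{equation}\label{eq:half}
E=\frac{f'(a)}{s_g}Z_g^2+\frac1I\Big(\frac{Z_g}{s_g}-\frac{Z_w}{s_w}\Big)^2,\qquad j=s_gs_wI,
\end{equation}
where $Z_g,Z_w$ are the boundary values. Since $s^2=s_w^2+f^2-1$ and $f^2-1\ll y^4$,
\begin{equation}\label{eq:lstar}
s_w^{-1/2}\ll\ell^*\le\ell,\qquad \delta\ell=-\ell^*\,\delta\log s_w,\qquad E\gg Z_w^2/\ell^* .
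\end{equation}
Also $|\delta\log s|\le|\delta\log s_w|$ for every $y$. The derivative of the linear form in~\eqref{eq:half} is $O(|\delta\log s_w|)$ times the sum of its own absolute value and $|Z_g|$. As $I\gg1$ and $f'(a)>0$, it follows that
\begin{equation}\label{eq:dhalf}
|\delta E|\ll|\delta\log s_w|\,E,\qquad |\delta\log j|+|\delta\log\ell|\ll|\delta\log s_w| .
\end{equation}

\subsection{Walls and steps}\label{ss:steps}

The gluing tori lift to disjoint flat planes in $\tN$, called \emph{walls}. They cut $\tN$ into convex \emph{chambers} $\tS\times\R$, arranged in a tree. Each wall has a \emph{gate} $\{y=a\}\times\R$ on either side. We write $z$ for the coordinate on $\R$.

In a chamber, a geodesic has constant horizontal speed $\rho$ and vertical velocity $\zeta$, with $\rho^2+\zeta^2=1$. Let $H$ be its unit horizontal direction, $e$ the horizontal unit normal, and $e^*=\zeta H-\rho\,\partial_z$. The frame $(e,e^*)$ is parallel. For a Jacobi field $J=J_ee+J_*e^*$, the component $J_e$ is a Jacobi field along the projection to $\tS$, and $J_*$ is affine. In a family,
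\begin{equation}\label{eq:drho}
\delta\rho=\zeta J_*',\qquad \delta\zeta=-\rho J_*' .
\end{equation}
If the projection of a segment has length $\ell$, energy form $E$ and Jacobian $j$, then the segment has energy form and Jacobian
\begin{equation}\label{eq:prod}
\rho\big\{E(Z_e)+\ell^{-1}(\Delta Z_*)^2\big\}\qquad\text{and}\qquad j\ell/\rho^2,
\end{equation}
where $\Delta Z_*$ is the difference of the two boundary values of $Z_*$.

When a geodesic crosses a wall, subscripts $\pm$ refer to the two sides. We have $\psi=\rho_-\sin\phi_-=\rho_+\sin\phi_+$. The two fibre directions are distinct, so $\max\{\rho_-,\rho_+\}\gg1$. The part of the geodesic between the two gates is a \emph{neck segment}. Its duration is $O(\psi^{-1})$, since $|y'|\ge\psi$ along it. If $\beta$ is the direction of the tangential velocity, then on each side of a gluing torus
\begin{equation}\label{eq:nu}
(4\pi\vol N)\,d\nu=\psi\,d\psi\,d\beta\,dA=\rho\sin\phi\,d\phi\,d\zeta\,dA .
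\end{equation}
In particular, $\rho^{-1}\in L^p(\nu)$ for all $p<3$.

The double of a base has null degenerate set, so its geodesic flow is ergodic~\cite{Pesin}. Hence almost every geodesic in $\tN$ crosses a bi-infinite sequence of walls $(W_n)$, its \emph{itinerary}. The vectors $e_-$ and $e_+$ at a crossing are independent (see~\eqref{eq:omega} below), so such a geodesic is regular. Therefore $\mu$ is ergodic~\cite{BB82,Burns83,Pesin}.

Let $q_n$ be the point where the geodesic crosses the gate just after $W_n$. \emph{Step} $n$ is the segment $[q_n,q_{n+1}]$. It consists of a \emph{core segment}, which ends on the gate just before $W_{n+1}$ and may contain bounces, followed by a neck segment. The velocities at the points $q_n$ project to a cross-section $\Sigma\subset M$, whose return map preserves the flux measure $\nu$. A function of a step is regarded as a function on $\Sigma$ by evaluating it on step $0$.

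Let $\tau_n$ be the duration of step $n$. Let $\rho_n$ and $\ell_n$ be the horizontal speed and horizontal length of its core segment, and let $\phi_n$ be the angle at which the projection reaches $W_{n+1}$. The \emph{size} of the step is
\[
X_n=\max\{\ell_n,\,1/\sin\phi_n\}.
\]
If $\rho_n$ is small, then $\rho_{n-1}\gg1$ and $\rho_n\ge\rho_{n-1}\sin\phi_{n-1}$. Hence
\begin{equation}\label{eq:tauX}
\tau_n\ll X_n/\rho_n\ll X_{n-1}X_n .
\end{equation}

\section{Dynamics on a base}\label{sec:base}

Throughout this section we work in $\tS$.

\subsection{Distortion}

\begin{lemma}\label{lem:bounce}
Along a bounce, let $u$ denote the distance to the nearer end.
\begin{enumerate}
\item[(1)] $|\nabla\kappa|\ll(1+u)^{-3/2}$.
\item[(2)] If a Jacobi field satisfies $|J|\le h$ at both ends, then $|J|\ll h/(1+u)$.
\item[(3)] The length $l(c)$ of the bounce with Clairaut constant $c$ satisfies $\int_1^{f(a)}l(c)^2\,dc<\infty$.
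\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point of the bounce and orient the geodesic towards the nearer end. Convexity of $y$ gives $s\ll1/u$. From this point on, $y''\gg f'(y)$ by~\eqref{eq:s} and the monotonicity of $f'$. Hence $f'(y)\ll u^{-2}$.

(1) Extended by zero to negative arguments, $f'$ is smooth and nondecreasing. Taylor's formula on $[y-r,y]$ gives $|f'''(y)|\ll r^{-2}f'(y)+r^6$. Taking $r=f'(y)^{1/8}$, we obtain $|\nabla\kappa|\ll|f'''|+f'\ll(f')^{3/4}\ll u^{-3/2}$.

(2) We may suppose that $u$ is large. Then $|c|$ is close to $1$, so $s\approx1$ at the ends. Let $J_0$ and $J_1$ be the Jacobi fields with initial data $(1,0)$ and $(0,1)$ at our point. At the end, $J_1\le uJ_0$, because $(J_1/J_0)'=J_0^{-2}\le1$. Expanding $s$ in terms of $J_0$ and $J_1$,
\[
1\ll s(\mathrm{end})\le J_0(\mathrm{end})\,(s+uf'(y))\ll J_0(\mathrm{end})/u .
\]
If $|J|$ is nondecreasing at our point, then $h\ge J_0(\mathrm{end})|J|\gg u|J|$. Otherwise $|J|$ increases in the opposite direction, and we apply this argument at the mirror image of our point.

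(3) Put $F=f-1$. Then $l(1+r)\ll\int_{\{F>r\}}(F(y)-r)^{-1/2}dy$. For $y<y'$ with $F(y)>0$, convexity gives $F(y)/F(y')\le y/y'$, so
\[
\int_0^{F(y)}\frac{dr}{\sqrt{(F(y)-r)(F(y')-r)}}\ll1+|\log(1-y/y')| .
\]
The right-hand side is integrable in $(y,y')$.
\end{proof}

\begin{lemma}\label{lem:basedist}
Consider a family of segments, of length $\ell$ bounded below, whose endpoints lie in the core and move with speed at most $h$. Then $E$ is uniformly equivalent to the Euclidean form, and
\[
|\delta E|\ll hE,\qquad |\delta\ell|+|\delta\log j|\ll h .
\]
\end{lemma}

\begin{proof}
The bounds on $E$ hold because $\kappa$ is bounded, and bounded below near the core. Motion of the endpoints along the segment contributes $O(h)$ to each derivative. Perpendicular motion gives $\delta\ell=0$ and
\[
\delta\log j=\int G\,d\kappa(J),\qquad \delta E=\int Z^2\,d\kappa(J).
\]
Here $Z$ is the Jacobi field with the given boundary values, and $G$ is the diagonal of the Dirichlet Green function. The value of $G$ at a point is the supremum of the squared value there of a field of unit energy vanishing at both ends. So $G\ll1$ in the core, and $G\ll1+u$ along a bounce. It suffices to show that $\int(1+G)|\nabla\kappa||J|\ll h$.

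Split the segment where $|J|$ is least. On either part, $|J|$ increases towards the endpoint. It gains a definite factor over each unit interval centred in the core. Distinct bounces are separated by arcs in the core of length bounded below. Hence the integral of $|J|$ over the times in the core is $O(h)$, and so is the sum of the values of $|J|$ at the ends of the bounces. By Lemma~\ref{lem:bounce}, a bounce with end values at most $h'$ contributes $O(h'\int(1+u)^{-3/2}du)=O(h')$.
\end{proof}

\begin{lemma}\label{lem:foot}
Suppose that two segments end on the same boundary line $B$. Suppose that they start on the same boundary line $B'\ne B$, or in the same bounded subset of the core. Then they cross the gate of $B$ at points a bounded distance apart. In the second case the bound depends on the diameter of the subset.
\end{lemma}

\begin{proof}
Join the initial points, and the final points, by geodesics. This gives a quadrilateral or two triangles, of total curvature at least $-2\pi$. In a band $a-\eps\le y\le a$ of the strip of $B$ we have $\kappa\gg1$, and both segments cross this band at angles bounded below. The part of the band between them lies in these polygons, except for a set of bounded area. So it has bounded area.
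\end{proof}

\subsection{Exit from the base}

An \emph{unstable arc} is a family of rays, with parameter in a bounded interval, of one of two kinds. Either it consists of the rays from one point of the core, parametrised by angle; or the rays leave a strip from a bounded part of its gate, and the variation field satisfies $J\ge0$, $J'\ge0$ and $J+J'\gg1$ initially. For a ray that reaches the boundary, let $\ell$ be its length up to the last gate, let $\phi$ be its angle with the boundary, and put $X=\max\{\ell,1/\sin\phi\}$.

\begin{lemma}\label{lem:exit}
The following hold.
\begin{enumerate}
\item[(1)] The distance from the first gate to the last gate is square integrable with respect to the flux measure of $\partial S$.
\item[(2)] On an unstable arc, the rays that reach the boundary and have $X\ge x$ occupy a set of parameters of measure $O(x^{-2})$, for all $x\ge1$.
\end{enumerate}
\end{lemma}

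\begin{proof}
Fix $o$ in the interior of the core. For a boundary line $B$, put $\ell_B=1+d(o,B)$. Let $j_B$ be the Jacobian of the perpendicular from $o$ to $B$, stopped at the gate. By a deck transformation we may assume that a given unstable arc starts at a bounded distance from~$o$.

By the Gauss--Bonnet formula, the rays of the arc are disjoint, apart from a common initial point. So those that end on $B$ form an interval. By Lemmas~\ref{lem:basedist} and~\ref{lem:foot}, they have $\ell=\ell_B+O(1)$, and $J+J'\gg j_B$ at the gate of $B$. There $s'=-f'(a)$, so~\eqref{eq:s} gives $|\delta c|\gg j_B$. Consequently, for every Borel set $K\subset(-1,1)$,
\begin{equation}\label{eq:arc}
\big|\{\text{parameters of rays that end on $B$ with $c\in K$}\}\big|\ll|K|/j_B .
\end{equation}

Let $m_p$ be the $p$-th moment of the distance in~(1). We claim that
\begin{equation}\label{eq:sumB}
\sum_B\ell_B^p/j_B\ll1+m_p,\qquad p=1,2 .
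\end{equation}
Fix two boundary lines $B_1,B_2$. The space $\tS$ is Gromov hyperbolic and these lines have no common endpoint. So for every other $B$ there is an $i$ such that the common perpendicular of $B_i$ and $B$ starts at a bounded distance from $o$. Segments whose gate points are close to those of this perpendicular also run from $B_i$ to $B$. By~\eqref{eq:flux} and Lemmas~\ref{lem:basedist} and~\ref{lem:foot}, they have flux $\gg1/j_B$ and length $\ell_B+O(1)$. Each $\pi_1(S)$-orbit of pairs of boundary lines arises from boundedly many $B$. This proves~\eqref{eq:sumB}.

By Santal\'o's formula, $m_1<\infty$. So~\eqref{eq:arc} and~\eqref{eq:sumB} show that the integral of $\ell$ over the rays of an unstable arc that reach the boundary is $O(1)$.

Now write $\ell^2=2\int_0^\ell(\ell-u)\,du$ and apply Santal\'o's formula again. This bounds $m_2$ by twice the Liouville integral of the remaining length $\ell$, taken over vectors in the core and vectors on bounces. The first contribution is finite, by the previous paragraph applied to arcs of the first kind. On a gate, the flux measure is $dc\,d\theta$. The rays leaving it with a given $c$ form an unstable arc, with $J=s$ and $J'=f'(a)$. So the second contribution is $O(\int(l(c)^2+l(c))\,dc)$, which is finite by Lemma~\ref{lem:bounce}(3). This proves~(1).

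Finally, $\sin\phi\le1/x$ confines $c$ to a set of measure $O(x^{-2})$. So~(2) follows from~\eqref{eq:arc} and~\eqref{eq:sumB} with $p=2$.
\end{proof}

By~\eqref{eq:nu} and Lemma~\ref{lem:exit}(1), the duration $\ell_0/\rho_0$ of a core segment lies in $L^2(\nu)$. The duration of a neck segment is $O(\psi^{-1})$. Hence
\begin{equation}\label{eq:tail}
\nu(\tau_0>x)\ll x^{-2}.
\end{equation}

\section{Regularity of the Jacobian}\label{sec:jac}

In this section, all geodesics in a family cross the same walls. The estimates are uniform as $\psi\to0$ and as $\rho\to0$.

\subsection{Crossing a neck}

\begin{lemma}\label{lem:neck}
Suppose that $|J|\le h$ on a neck segment, and put $\eta=h\max\{\sin\phi_-,\sin\phi_+\}^{1/2}$. Then
\[
|\delta\log\rho_\pm|+|\delta\zeta_\pm|+|\delta\phi_\pm|/\sin\phi_\pm\ll\eta .
\]
\end{lemma}

\begin{proof}
Let $\ell_\pm,\ell_\pm^*$ refer to the two projected half-necks. On each side, $J_*$ is affine and bounded by $h$ for a time $\ell_\pm/\rho_\pm$. By~\eqref{eq:drho} and~\eqref{eq:lstar},
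\[
|\delta\log\rho_\pm|+|\delta\zeta_\pm|\ll h/\ell_\pm\ll\eta .
\]
At a gate, the normal velocity is $\rho_\pm s_g/f(a)\approx\rho_\pm$. So the time at which the gate is crossed has derivative $O(h/\rho_\pm)$. The duration $t=\sum_\pm\ell_\pm/\rho_\pm$ of the neck segment therefore satisfies $\delta t\ll h\sum_\pm\rho_\pm^{-1}$.

On the other hand, $\delta\log\sin\phi_\pm=\delta\log\psi-\delta\log\rho_\pm$. So~\eqref{eq:lstar} gives
\[
\delta t=\sum_\pm\rho_\pm^{-1}\big\{-\ell_\pm^*\,\delta\log\psi+(\ell_\pm^*-\ell_\pm)\,\delta\log\rho_\pm\big\}
=-\delta\log\psi\sum_\pm\frac{\ell_\pm^*}{\rho_\pm}+O\Big(h\sum_\pm\frac1{\rho_\pm}\Big).
\]
Comparing the two estimates, $\delta\log\psi\ll h/\min\ell_\pm^*\ll\eta$. Hence $\delta\log\sin\phi_\pm\ll\eta$.

This gives the bound on $\delta\phi_\pm$ when $\sin\phi_\pm\le\frac12$. Otherwise $\eta\approx h$. Up to sign, $\delta\phi_\pm$ is the derivative of $J_e$ at the wall with respect to horizontal arclength, and this is $O(h)$ because $|J_e|\le h$ on a half-neck.
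\end{proof}

Let $\omega\in(0,\pi)$ be the angle between $e_-$ and $e_+$. The frames $(e_\pm,e_\pm^*)$ differ by a rotation through $\pm\omega$, up to a constant reflection. Up to sign, $e_\pm=\cos\phi_\pm\,\partial_y-\sin\phi_\pm\,\partial_{\theta_\pm}$, where $\partial_y$ is a unit normal to the wall and $\partial_{\theta_\pm}$ are the two horizontal directions in it. These directions are not parallel. So the distance from $e_\pm$ to the plane spanned by $\partial_y$ and $\partial_{\theta_\mp}$ is $\gg\sin\phi_\pm$. Also $|\delta\omega|\le|\delta\phi_-|+|\delta\phi_+|$. By Lemma~\ref{lem:neck},
\begin{equation}\label{eq:omega}
\sin\omega\gg\max\{\sin\phi_-,\sin\phi_+\},\qquad|\delta\omega|\ll h\sin\omega .
\end{equation}

\subsection{The distortion estimate}

A \emph{complete segment} is a concatenation of consecutive core segments and neck segments of one geodesic. Values of normal fields at gates are always written in the frame $(e,e^*)$.

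\begin{prop}\label{prop:dist}
Consider a family of complete segments $[p,q]$. Let $h_i$ be the supremum of $|J|$ on the $i$-th core or neck segment, and let $h=\max h_i$.
\begin{enumerate}
\item[(1)] $|\delta\log\Jac(p,q)|+|\delta\log\sn(p)|+|\delta\log\sn(q)|\ll\sum_ih_i$.
\item[(2)] Let $U$ be the least energy as a function of the value at one division point on a gate, the field being zero at the ends other than that point. Then $|\delta U|\ll hU$.
\item[(3)] If $[q',q]$ is the last step of the segment and $q'\neq p$, then $\Delta=\Jac(p,q)/\Jac(p,q')$ satisfies $|\delta\log\Delta|\ll h$.
\end{enumerate}
\end{prop}

\begin{proof}
Divide the segment at the ends of the core and neck segments, and at the walls. Let $Q_i$ be the sum of the energy forms of the parts of the $i$-th core or neck segment. It involves at most six variables. We claim that, for a suitable choice of orthonormal coordinates at the walls,
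\begin{equation}\label{eq:Qi}
|\delta Q_i|\ll h_iQ_i,
\end{equation}
and that the Jacobian of each part has logarithmic derivative $O(h_i)$.

For a core segment, the projection meets the gates at angles bounded below, so its endpoints move with speed $O(h_i)$. Also $\delta\log\rho\ll h_i$ by~\eqref{eq:drho}. The claim follows from~\eqref{eq:prod} and Lemma~\ref{lem:basedist}.

For a neck segment, let $Z$ be the value at the wall. By~\eqref{eq:prod}, \eqref{eq:dhalf} and Lemma~\ref{lem:neck}, the claim holds except for the effect of the rotation between the two frames. Put $P_\pm=\ell_\pm^*/\rho_\pm$ and suppose, by symmetry, that $P_-\le P_+$ at the geodesic where we differentiate. We hold fixed the coordinates of $Z$ in the frame $(e_-,e_-^*)$. By~\eqref{eq:lstar},
\[
\langle Z,e_\pm\rangle^2\ll P_\pm Q_i,\qquad\text{so that}\qquad|Z|^2\sin^2\omega\ll P_+Q_i .
\]
By~\eqref{eq:omega}, it follows that
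\[
|\delta\langle Z,e_+\rangle|\le|\delta\omega||Z|\ll h_i(P_+Q_i)^{1/2},\qquad
|\delta\langle Z,e_+^*\rangle|=|\delta\omega||\langle Z,e_+\rangle|\ll h_i(P_+Q_i)^{1/2}.
\]
By~\eqref{eq:half} and~\eqref{eq:prod}, each of these two coordinates enters $Q_i$ through a single square of a linear form. Its coefficient in that form has modulus $P_+^{-1/2}$ in the first case, and $(\rho_+/\ell_+)^{1/2}\le P_+^{-1/2}$ in the second. So the rotation contributes $O(h_iQ_i)$, proving~\eqref{eq:Qi}.

Now let $Q=\sum Q_i$ as in~\eqref{eq:det}. Since $0\le Q_i\le Q$ and $Q_i$ has rank at most six, we have $\tr(Q^{-1}Q_i)\le6$. Hence $\delta\log\det Q=\sum\tr(Q^{-1}\delta Q_i)\ll\sum h_i$. At a gate, $\sn=\rho s_g/f(a)$, and its logarithmic derivative is $O(h_i)$. This proves~(1). Part~(2) follows from~\eqref{eq:Qi} by minimisation.

For~(3), let $U$ be the form at the end $q'$ of $[p,q']$. By~\eqref{eq:det}, $\Delta$ is the product of the three Jacobians of the parts of the last step and the determinant of $U+Q_i+Q_{i+1}$, where $i,i+1$ are the last two indices. This form has six variables, and its relative derivative is $O(h)$.
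\end{proof}

\section{Sizes of successive steps}\label{sec:size}

\begin{prop}\label{prop:size}
There is a constant $C_1$ such that, for all $n\ge1$ and $x_0,\dots,x_{n-1}\ge1$,
\[
\nu(X_i\ge x_i\text{ for }0\le i<n)\le C_1^n\prod_ix_i^{-2}.
\]
\end{prop}

\begin{proof}
Fix a wall $W_0$ and a point $p$ on one of its gates. It suffices to prove the bound for the angular measure on the rays from $p$ that cross $W_0$, uniformly in $p$.

Let $\cG_i$ be the union of the far gates of all walls that can occur as $W_i$ for such a ray. Every $q\in\cG_i$ is the point $q_i$ of the ray through it. Give $\cG_i$ the Riemannian metric in which the norm $|dq|$ of a tangent vector is the length of its component perpendicular to $[p,q]$. Angular measure is then $\Jac(p,q)^{-1}d\vol$. The variation field of $[p,q]$ vanishes at $p$, so its norm is at most $|dq|$ throughout. In particular, the injection $\pi:\cG_{i+1}\to\cG_i$, $q_{i+1}\mapsto q_i$, does not increase lengths. Its Jacobian is $1/\Delta$, with $\Delta$ as in Proposition~\ref{prop:dist}(3).

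\emph{Step 1: small balls.} In the coordinates $(\theta,z)$ on a gate, a tangent vector has components
\[
J_e=\pm s_g\,d\theta,\qquad J_*=\zeta c\,d\theta-\rho\,dz .
\]
So $|dq|^2\approx d\theta^2+\rho^2dz^2$. By Lemma~\ref{lem:neck}, the differentials of $\log\rho$, $\zeta$ and $c$ are $O(|dq|)$. Hence there is an $\eps_0>0$ with the following property. On any ball of radius $5\eps_0$, with centre $q^0$ say, the metric is uniformly Euclidean in the coordinates $(\theta,\rho(q^0)z)$, and these coordinates cover a square around the ball on which the same is true.

In these coordinates, the line field $J_*=0$ has slope $\zeta c\rho(q^0)/\rho$, which is uniformly Lipschitz. Its integral curves foliate a neighbourhood of the ball with bounded Jacobian. Along such a curve, $J=J_ee$ and $\langle J,J'\rangle\ge0$. So the projections of the rays to $\tS$ form an unstable arc. By Lemma~\ref{lem:exit}(2) and Fubini's theorem,
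\begin{equation}\label{eq:ball}
\vol\big(B(q^0,5\eps_0)\cap\{X_i\ge x\}\big)\ll x^{-2}\vol B(q^0,\eps_0).
\end{equation}
Here $X_i$ is defined only on $\pi\cG_{i+1}$. By the Vitali covering lemma, $\vol(O\cap\{X_i\ge x\})\ll x^{-2}\vol O$ for every union $O$ of balls of radius $\eps_0$.

\emph{Step 2: envelopes.} Let $K_i\subset\cG_i$ be the set where $X_l\ge x_l$ for all $l<i$. Define
\[
\Phi_i(q)=\sup\{\Jac(p,q')^{-1}:q'\in K_i,\ d(q,q')<\eps_0\},\qquad Z_i=\int_{\cG_i}\Phi_i\,d\vol,
\]
with $\sup\emptyset=0$. The angular measure of $K_n$ is at most $Z_n$. By Proposition~\ref{prop:dist}(1), $Z_0\ll1$.

Suppose that $q\in\cG_{i+1}$ and $q'\in K_{i+1}$ satisfy $d(q,q')<\eps_0$. Then $\pi q'\in K_i$ and $d(\pi q,\pi q')<\eps_0$. By Proposition~\ref{prop:dist}(3), $\Delta(q')\approx\Delta(q)$. By Lemmas~\ref{lem:basedist} and~\ref{lem:neck}, $X_i(q)\ge x_i/C$. Therefore
\[
\Phi_{i+1}(q)\ll\Delta(q)^{-1}\,\Phi_i(\pi q)\,1_{\{X_i\ge x_i/C\}},\qquad\text{and}\qquad
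Z_{i+1}\ll\int_{\{X_i\ge x_i/C\}}\Phi_i\,d\vol .
\]
Each set $\{\Phi_i>t\}$ is a union of balls of radius $\eps_0$. By Step~1, $Z_{i+1}\ll x_i^{-2}Z_i$, with a constant independent of $i$.
\end{proof}

\begin{cor}\label{cor:pairs}
There is a constant $C_2$ such that $\|\tau_i\tau_j\|_{L^{8/7}(\nu)}\le C_2^{j-i}$ for all $i<j$.
\end{cor}

\begin{proof}
Fix $p<2$. By Proposition~\ref{prop:size} and invariance, a product of sizes with distinct indices, from an interval of length $n$, has $L^p$ norm at most $C^n$. If $j\ge i+2$, then $\tau_i\tau_j\ll X_{i-1}X_iX_{j-1}X_j$ by~\eqref{eq:tauX}. If $j=i+1$, then one of $\rho_i,\rho_j$ is bounded below, so $\tau_i\tau_j\ll X_iX_j(\rho_i^{-1}+\rho_j^{-1})$. Now use H\"older's inequality, with $\rho^{-1}\in L^{p'}$ for $p'<3$ and $\frac12+\frac13<\frac78$.
\end{proof}

\section{The first return map $F:\Omega\to\Omega$}\label{sec:F}

\subsection{Good indices}

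Let $\theta_0$ be the least angle between the two fibre directions in a wall. Fix an integer $k_0>2\pi/\theta_0$ and put $k=k_0+4$. Given $Y>1$, call an index $n$ of an itinerary \emph{good} if $d(W_{n-k},W_{n+k})<Y$, and \emph{bad} otherwise. The $\pi_1(N)$-orbit of $(W_{n-k},\dots,W_{n+k})$ is the \emph{state} at $n$. Only finitely many states are good.

\begin{lemma}\label{lem:good}
There are constants $R$ and $\lambda>1$, depending on $Y$, with the following properties. Let $n$ be good, and consider all segments that meet $W_{n-k}$ and $W_{n+k}$.
\begin{enumerate}
\item[(1)] Their parts between $W_{n-3}$ and $W_{n+3}$ lie in a single ball of radius $R$.
\item[(2)] If the norm of a Jacobi field along one of them is monotone between $W_{n-1}$ and $W_{n+1}$, then it changes there by a factor of at least $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma_0$ be one of the segments, of length less than $Y$, and fix $o\in\gamma_0$. Let $\gamma$ be another. For $n-k<i<n-3$, let $p_i,p_i'$ be the points where $\gamma$ crosses the two gates of $W_i$. By Lemma~\ref{lem:foot}, each lies at a bounded distance from the fibre through the corresponding point of $\gamma_0$. So, up to errors $O(Y)$, the points $p_i$ and $p_i'$ lie on two lines of the flat $W_i$, and $o$ is their intersection. These lines make an angle of at least~$\theta_0$.

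Suppose that $p_i,p_i'\notin B(o,R)$ for all these $i$. If $R$ is large, then the Euclidean comparison triangle of $(o,p_i,p_i')$ has angle at least $\theta_0/2$ at $o$. But by Alexandrov's lemma~\cite[I.2.16]{BH}, the comparison angles at $o$ of disjoint subsegments of a geodesic have sum at most $\pi$. There are $k_0$ values of $i$, a contradiction. So $\gamma$ meets $B(o,R)$ before $W_{n-3}$, and similarly after $W_{n+3}$. Balls are convex, which proves~(1).

(2) By~(1), the parts between $W_{n-1}$ and $W_{n+1}$ form a precompact family modulo $\pi_1(N)$. If~(2) fails, a limit carries a nonzero Jacobi field of constant norm. This field is parallel, and $J_e=0$ in both chambers, because each contains a core segment. That contradicts the independence of $e_-$ and $e_+$ at $W_n$.
\end{proof}

By~(1), the stabiliser in $\pi_1(N)$ of a good sequence $(W_{n-k},\dots,W_{n+k})$ is finite, hence trivial.

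\subsection{Cuts and blocks}

\begin{defn}
An index $n$ is a \emph{cut} if good indices form a strict majority in every finite interval of integers that has $n$ as an endpoint. Let $\Omega\subset\Sigma$ be the set where $0$ is a cut.
\end{defn}

\begin{lemma}\label{lem:cut}
For every $\vartheta\in(0,\frac12)$ there is a $Y$ such that $\nu(\text{no cut in }[1,n])\le4\vartheta^n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tauX}, if $n$ is bad then $X_i\ge x$ for some $i\in[n-k-2,n+k]$, where $x\approx Y^{1/2}$. Let $I$ be an interval of $m$ integers, at least a quarter of them bad. Then at least $m/(8k+12)$ among $m+2k+2$ given consecutive sizes are at least $x$. By Proposition~\ref{prop:size}, this has measure at most
\[
(2C_1)^{m+2k+2}\,x^{-2\lceil m/(8k+12)\rceil}.
\]
For large $Y$, this is at most $\vartheta^m$ for all $m\ge1$.

If there is no cut in $[1,n]$, then each index in $[1,n]$ lies in an interval that is at least half bad. Choose a subcover with overlap at most two. Its union is an interval $I\supset[1,n]$ that is at least a quarter bad. Summing over $I$ gives the bound $\sum_{m\ge n}(m-n+1)\vartheta^m\le4\vartheta^n$.
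\end{proof}

Fix $\vartheta$ with $4\vartheta<\nu(\Sigma)$ and $\vartheta^{1/16}C_2<1$, and fix a corresponding $Y$. From now on, constants may depend on $Y$. We have $\nu(\Omega)>0$. Let $F:\Omega\to\Omega$ be the first return map, and let $\mu_\Omega$ be the normalised restriction of $\nu$. Then $F$ is ergodic.

For a function $\chi$ of a step, let $\hat\chi:\Omega\to\R$ be its sum over the steps from $0$ up to, but excluding, the next cut. The geodesic flow is the suspension of $F$ with roof function $\hat\tau$, and $\bar\tau=\int\hat\tau\,d\mu_\Omega=1/\nu(\Omega)$. Let $\tau_{\rm rest}$ be $\hat\tau$ minus the duration of the longest of these steps.

\begin{lemma}\label{lem:rest}
We have $\tau_{\rm rest}\in L^{32/15}(\mu_\Omega)$ and $\mu_\Omega(\hat\tau>x)\ll x^{-2}$. If $\chi\ll\tau$ and $\chi\in L^p(\nu)$, where $1\le p\le32/15$, then $\hat\chi\in L^p(\mu_\Omega)$.
\end{lemma}

\begin{proof}
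We have $\tau_{\rm rest}^2\ll\sum_{0\le i<j}\tau_i\tau_j1_{\{\text{no cut in }[1,j]\}}$. By Corollary~\ref{cor:pairs}, Lemma~\ref{lem:cut} and H\"older's inequality, the $L^{16/15}$ norm of this sum is $O(\sum_jjC_2^j\vartheta^{j/16})<\infty$. Next, $\hat\chi$ equals the value of $\chi$ on the longest step, up to $O(\tau_{\rm rest})$. The other statements now follow from~\eqref{eq:tail} and Kac's formula $\int\hat\chi\,d\mu_\Omega=\bar\tau\int\chi\,d\nu$, applied to $1_{\{\tau>x\}}$ and to $|\chi|^p$.
\end{proof}

If $n<n'$ are consecutive cuts, the $\pi_1(N)$-orbit of $(W_{n-k},\dots,W_{n'+k})$ is called a \emph{block}. It has a good initial state and a good final state. A point of $\Omega$ determines a sequence of blocks $(b_i)_{i\in\Z}$, where $b_0$ starts at $0$, and $F$ acts as the shift.

Fix a lift of a good state at $0$. An itinerary through it consists of a \emph{past} $(W_i)_{i\le k}$ and a \emph{future} $(W_i)_{i\ge-k}$, which can be chosen independently. The condition that $0$ is a cut is the conjunction of a condition on the past and a condition on the future; we call such pasts and futures \emph{admissible}. If $0$ is a cut, then whether $n>0$ is a cut depends only on the future. Indeed, a strict majority in $[0,n]$ gives at least a tie in $[1,n]$, and hence a strict majority in every $[-m,n]$. The same applies to $n<0$. Thus the blocks $b_i$ are determined by the past for $i<0$ and by the future for $i\ge0$.

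\subsection{The Gibbs--Markov property}

\begin{prop}\label{prop:gibbs}
There are constants $C>0$ and $\theta\in(0,1)$ with the following property. Fix a good state and $r\ge0$. Let $A,A'$ be Borel sets of admissible pasts, all of whose elements have the same last $r$ blocks. Let $B,B'$ be Borel sets of admissible futures. Then
\[
\nu(A\times B)\,\nu(A'\times B')\le\exp(C\theta^r)\,\nu(A\times B')\,\nu(A'\times B).
\]
\end{prop}

\begin{proof}
The admissible pasts with given last $r$ blocks form a closed set, as do the admissible futures. Both sides of the inequality are additive in each of the four sets. So it suffices to prove it for long cylinders that meet these closed sets; one then sums and lets the length tend to infinity. Below, $\theta\in(0,1)$ may increase from line to line.

The geodesics in a product of two cylinders are parametrised by a point $p$ on the gate before the first wall and a point $q$ on the gate after the last wall, with no constraint. Let $D(p,q)$ be the density in~\eqref{eq:flux}. We must show that
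\begin{equation}\label{eq:cross}
\frac{D(p,q)\,D(p',q')}{D(p,q')\,D(p',q)}=\exp O(\theta^r),
\end{equation}
where $p,p',q,q'$ belong to $A,A',B,B'$ respectively.

Let $m_0\le0$ be the cut at which the $r$ common blocks start. We join the four geodesics by two kinds of family.
\begin{enumerate}
\item[(i)] To join $[p,q]$ to $[p,q']$, keep $p$ fixed and move the crossing point on $W_3$ along a straight line. By Lemma~\ref{lem:good}(1), it moves at most $2R$. At least half of the indices in $[i,0]$ are good, and Lemma~\ref{lem:good}(2) applies to the whole family at all but $O(k)$ of them. So $|J|\ll\theta^{|i|}$ on step $i\le0$.
\item[(ii)] To join $[p,q]$ to $[p',q]$, keep $q$ fixed and move the crossing point on $W_{m_0-3}$. In the same way, $|J|\ll\theta^{i-m_0}$ on step $i\ge m_0$.
\end{enumerate}

Let $m$ be the cut that lies $\lfloor r/2\rfloor$ blocks before $0$. By~\eqref{eq:det},
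\[
D(p,q)=\frac{\sn(p)}{\Jac(p,q_m)}\cdot\frac{\sn(q)}{\Jac(q_m,q)}\cdot\frac1{\det U},
\]
where $U$ is the least energy on $[p,q]$ as a function of the value at $q_m$. By Proposition~\ref{prop:dist}(1), the first factor changes by $\exp O(\theta^r)$ along~(i), and the second changes by $\exp O(\theta^r)$ along~(ii). So these factors contribute $\exp O(\theta^r)$ to~\eqref{eq:cross}.

Since $m$ is good, the compactness argument of Lemma~\ref{lem:good}(2) shows that $U$ is uniformly equivalent to the Euclidean form. This finishes the proof for $r<8$. For $r\ge8$, let $m'<m<m''$ be the cuts that lie $\lfloor r/4\rfloor$ blocks on either side of $m$. Let $U'\ge U$ be the corresponding form for the segment $[q_{m'},q_{m''}]$. The norm of a minimiser for $U$ decreases away from $q_m$. By Lemma~\ref{lem:good}(2), it is $O(\theta^r)$ near $q_{m'}$ and $q_{m''}$, relative to its value at $q_m$. Cutting it off there shows that $U'-U=O(\theta^r)$. Finally, $|J|\ll\theta^r$ on $[q_{m'},q_{m''}]$ in both kinds of family. By Proposition~\ref{prop:dist}(2), the four forms $U'$ agree up to a factor $\exp O(\theta^r)$. Hence so do the four values of $\det U$.
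\end{proof}

Let $g(b\mid\eta)$ be the conditional probability that $b_0=b$, given the past $\eta=(b_i)_{i<0}$. Take $B=\{b_0=b\}$ and let $B'$ consist of all admissible futures. By martingale convergence, there is a version of $g$ such that
\begin{equation}\label{eq:g}
g(b\mid\eta)\le\exp(C\theta^r)\,g(b\mid\eta')
\end{equation}
whenever $\eta$ and $\eta'$ end in the same state and have the same last $r\ge0$ blocks.

\section{Limit laws for Gibbs--Markov processes}\label{sec:abstract}

In this section, $(b_i)$ is any stationary ergodic process on a countable alphabet, with shift $F$, whose letters have initial and final states in a finite set, consecutive states match, and which satisfies~\eqref{eq:g}. Let $\mathcal F_r=\sigma(b_{-r},\dots,b_r)$. For an observable $V$, put $S_nV=\sum_{i<n}V\circ F^i$ and $H(x)=\E\min\{V^2,x^2\}$.

\begin{thm}\label{thm:abstract}
Suppose that $\E V=0$, that $\mathbb P(|V|>x)\ll x^{-2}$, and that $\|V-\E(V\mid\mathcal F_r)\|_2\ll\theta^r$ for $r\ge0$.

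If $H$ is bounded, then $t\mapsto n^{-1/2}S_{\lfloor nt\rfloor}V$ converges weakly to a Brownian motion, possibly degenerate. Otherwise, $t\mapsto(nH(\sqrt n))^{-1/2}S_{\lfloor nt\rfloor}V$ converges weakly to standard Brownian motion.
\end{thm}

\begin{proof}
Let $P\varphi(\eta)=\sum_bg(b\mid\eta)\varphi(\eta b)$ act on functions of the past. Give the pasts that end in the same state the metric $\theta^r$, where $r$ is the number of common last letters. By~\eqref{eq:g} and the standard theory of Gibbs--Markov maps~\cite{AD01}, $P$ is quasicompact on bounded Lipschitz functions. Moreover, if $\varphi$ depends on the last $r\ge1$ letters, then $\|P^r\varphi\|_{\rm Lip}\ll\|\varphi\|_1$. By ergodicity, $I-P$ is invertible on Lipschitz functions of mean zero.

For such a $\varphi$ of mean zero, put $\chi=\sum_{i=1}^{r-1}P^i\varphi+(I-P)^{-1}P^r\varphi$. Then $\varphi+\chi-\chi\circ F^{-1}$ is a martingale difference, and
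\begin{equation}\label{eq:chi}
\|\chi\|_2\ll r\|\varphi\|_2,\qquad\text{while}\qquad\|\chi\|_\infty\ll\|\varphi\|_1\ \text{ if }r=1 .
\end{equation}
Write $V=V_0+\sum_{r\ge1}V_r$, where $V_0=\E(V\mid\mathcal F_0)$ and $V_r=\E(V\mid\mathcal F_r)-\E(V\mid\mathcal F_{r-1})$. Apply~\eqref{eq:chi} to $V_0$ and to each $V_r\circ F^{-r}$. The latter differs from $V_r$ by the coboundary of a function of $L^2$ norm at most $r\|V_r\|_2$. Summing over $r$, we obtain
\[
V=m+\chi\circ F-\chi,\qquad\chi\in L^2,\qquad m-V_0\in L^2,
\]
where $m\circ F^i$ is a stationary ergodic sequence of martingale differences. Since $\max_{i\le n}|\chi\circ F^i|=o(\sqrt n)$ almost surely, it suffices to treat $m$.

We use the following form of the martingale invariance principle~\cite{GH86,McLeish}. Suppose that
\begin{equation}\label{eq:mart}
B_n^{-1}\,\E\max_{i\le n}|m\circ F^i|\to0,\qquad B_n^{-2}S_{\lfloor nt\rfloor}(m^2)\to t\ \text{ in probability for each }t.
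\end{equation}
Then $B_n^{-1}S_{\lfloor nt\rfloor}m$ converges weakly to standard Brownian motion. If $H$ is bounded, then $m\in L^2$, and either $m=0$ or~\eqref{eq:mart} holds with $B_n^2=n\E m^2$.

Suppose that $H$ is unbounded. Write $H_n=H(\sqrt n)$ and $B_n^2=nH_n$. Both $m$ and $V_0$ have tails $O(x^{-2})$. So the expected maximum in~\eqref{eq:mart} is $O(\sqrt n)=o(B_n)$. As $m-V_0\in L^2$, we may replace $m$ by $V_0$ in the second condition.

Put $x_n^2=nH_n^{1/2}$ and $\varphi_n=\min\{V_0^2,x_n^2\}$. With probability $1-O(n/x_n^2)\to1$, the sums of $V_0^2$ and of $\varphi_n$ agree up to time $n$. The tail bound gives $H(x_n)=H_n+O(\log H_n)$, and $V-V_0\in L^2$, so $\E\varphi_n\sim H_n$. By~\eqref{eq:chi} with $r=1$,
\[
\big\|S_{\lfloor nt\rfloor}(\varphi_n-\E\varphi_n)\big\|_2\ll\sqrt n\,\|\varphi_n\|_2+H_n\ll\sqrt n\,x_nH_n^{1/2}=nH_n^{3/4}=o(B_n^2).
\]
This proves~\eqref{eq:mart}.
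\end{proof}

\section{Limit laws for the geodesic flow}\label{sec:pf}

Let $v:M\to\R$ be H\"older, with exponent $\alpha\in(0,\frac12]$. Let $v_{\rm core}$ and $v_{\rm neck}$ be its integrals over the two parts of a step. Recall that $v_{\rm core}\ll\ell_0/\rho_0\in L^2(\nu)$.

On either side of a neck, the velocity in the orthonormal frame $(\partial_y,f^{-1}\partial_\theta,\partial_z)$ is
\begin{equation}\label{eq:vel}
(y',\ \rho c/f,\ \zeta),\qquad |y'|=\rho s/f=\big(\psi^2+\rho^2c^2(1-f^{-2})\big)^{1/2},
\end{equation}
where $c=\cos\phi$. If $\beta_0$ is the direction of the fibre on that side, then $|\rho c|=(1-\psi^2)^{1/2}|\sin(\beta-\beta_0)|$. The function $\bar v$ depends only on $y$ and this velocity, and
\begin{equation}\label{eq:A}
A_v=\int\bar v\,|y'|^{-1}\,dy,
\end{equation}
the integral being taken across the whole neck.

\subsection{Averaging in a neck}

\begin{lemma}\label{lem:avg}
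There exists $p>2$ such that $v_{\rm neck}-A_v\in L^p(\nu)$.
\end{lemma}

\begin{proof}
Let $\psi$ be small and put $t_0=\psi^{-1/4}$. Discard the times within $\psi^{-1/2}$ of the two gates. At the remaining times, $|y'|\ll\psi^{1/2}$ by convexity. By~\eqref{eq:vel}, the velocity, and the derivative of the torus coordinates, then differ by $O(\psi^{1/2})$ from the tangential velocity $\mathbf p$ at the wall. So on an interval of length $t_0$, the orbit stays within $O(\psi^{1/4})$ of an orbit of the translations by $t\mathbf p$. On the corresponding orbit of the torus, $v-\bar v$ is a uniformly H\"older function of mean zero.

Approximate this function, within $O(t_0^{-\alpha/8})$, by a Fej\'er mean with frequencies $0<|\mathbf k|\ll t_0^{1/8}$. Outside a set of directions $\beta$ of measure $O(t_0^{-1/4})$, all these frequencies satisfy $|\mathbf k\cdot\mathbf p|\ge t_0^{-1/2}$. For such $\beta$, the integral of $v-\bar v$ over the interval is $O(t_0^{1-\alpha/8}+t_0^{3/4})$.

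Summing over intervals, we find $\eps>0$ such that $v_{\rm neck}-A_v\ll\psi^{-1+\eps}$, except for a set of $\beta$ of measure $O(\psi^\eps)$. On that set we use the bound $O(\psi^{-1})$. The result follows from~\eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
We may restrict to $\psi\le\frac12$. Fix a point of the neck with $f>1$. By~\eqref{eq:vel}, and rescaling $\psi$ by $(f-1)^{1/2}$,
\[
\int_0^{1/2}\Big|\frac{\psi}{|y'|}-1_{\{f-1\le\psi^2\}}\Big|\,\frac{d\psi}\psi\ll1+\big|\log|\sin(\beta-\beta_0)|\big| .
\]
Where $f=1$, the integrand vanishes. By~\eqref{eq:A}, it follows that
\[
\psi A_v-\int_{\{f-1\le\psi^2\}}\bar v\,dy
\]
is integrable with respect to $d\beta\,d\psi/\psi$. Being bounded, it is also square integrable.

As $\psi\to0$, the region $\{f-1\le\psi^2\}$ decreases to the flat collar, and the velocity in it converges uniformly to the direction $\beta$. So the last integral equals $w_T(1/\psi)(v_T(\beta)+o(1))$, uniformly in $\beta$. By~\eqref{eq:nu}, counting both directions of crossing, the torus $T$ contributes to $\Lambda_v(t)$ the amount
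\[
\frac{\area T}{2\pi\vol N}\int_{t^{-1/2}}^1\int_0^{2\pi}(\psi A_v)^2\,d\beta\,\frac{d\psi}\psi=I_T(v)L_T(t)+o(L_T(t))+O(1). \qedhere
\]
\end{proof}

\subsection{Proof of the CLT and WIP}

Now assume that $\int v\,d\mu=0$. Let $V=\hat v_{\rm core}+\hat v_{\rm neck}:\Omega\to\R$ be the induced observable.

\begin{lemma}\label{lem:V}
The observable $V$ satisfies the hypotheses of Theorem~\ref{thm:abstract}, and
\[
H(x)^{1/2}=\big(\bar\tau\Lambda_v(x^2)\big)^{1/2}+O(1).
\]
\end{lemma}

\begin{proof}
The mean is zero by Kac's formula, and the tail bound follows from Lemma~\ref{lem:rest}.

Consider two orbits with the same blocks $b_{-r},\dots,b_r$, and use primes for the second. Let $n\le0<n'$ be the outermost cuts of these blocks. Join the orbits by moving their crossing points on $W_{n-3}$ and $W_{n'+3}$ along straight lines. By Lemma~\ref{lem:good}, $|J|\ll\theta^r$ along $b_0$, after increasing $\theta$ if necessary. By Lemmas~\ref{lem:basedist} and~\ref{lem:neck}, corresponding core and neck segments have comparable durations, and the times of crossing a gate differ by $O(\theta^r/\rho)$. Hence
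\[
|\hat v_{\rm core}-\hat v_{\rm core}'|\ll\theta^{\alpha r}\,\widehat{\ell/\rho},\qquad|\hat v_{\rm neck}-\hat v_{\rm neck}'|\ll\theta^{\alpha r}\hat\tau .
\]
By Lemma~\ref{lem:rest}, $\widehat{\ell/\rho}\in L^2$. Since $\hat\tau$ need not lie in $L^2$, we require a second bound for the necks.

Let $t_{\rm neck}$ be the duration of a neck segment. By Lemma~\ref{lem:neck}, the velocity~\eqref{eq:vel} and $\log|y'|$ change by $O(\max\sin^{1/2}\phi_\pm)$ along the family, at each fixed $y$. So~\eqref{eq:A} gives
\[
|\hat v_{\rm neck}-\hat v_{\rm neck}'|\ll\hat\chi+\hat\chi',\qquad\text{where}\quad\chi=|v_{\rm neck}-A_v|+t_{\rm neck}\max(\sin\phi_\pm)^{\alpha/2}.
\]
On each side, $\sin\phi=\psi/\rho\le\psi/|\sin(\beta-\beta_0)|$, and $t_{\rm neck}\ll\psi^{-1}$. By~\eqref{eq:nu} and Lemma~\ref{lem:avg}, $\chi\in L^p(\nu)$ for some $p>2$. By Lemma~\ref{lem:rest}, the same holds for $\hat\chi$.

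Choose the two orbits conditionally independent given $\mathcal F_r$, each with law $\mu_\Omega$. Then $\|V-\E(V\mid\mathcal F_r)\|_2\le\|V-V'\|_2$. For small $\eps>0$, H\"older's inequality gives
\[
\|\hat v_{\rm neck}-\hat v_{\rm neck}'\|_2\ll\big\|(\theta^{\alpha r}\hat\tau)^\eps(\hat\chi+\hat\chi')^{1-\eps}\big\|_2\ll\theta^{\eps\alpha r}.
\]
This verifies the last hypothesis.

Finally, by Lemmas~\ref{lem:rest} and~\ref{lem:avg}, $V$ differs by a function in $L^2$ from the value $A_v^{\max}$ of $A_v$ on the longest step of the block. So $H(x)^{1/2}$ differs by $O(1)$ from the $L^2$ norm of $\min\{|A_v^{\max}|,x\}$. The other steps have total duration $\tau_{\rm rest}\in L^2$, so Kac's formula gives
\[
\E\min\{(A_v^{\max})^2,x^2\}=\bar\tau\int\min\{A_v^2,x^2\}\,d\nu+O(1)=\bar\tau\Lambda_v(x^2)+O(1).
\]
The second equality uses $A_v\ll\psi^{-1}$ and~\eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:CLT} and~\ref{thm:WIP}]
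By~\eqref{eq:g} and Lemma~\ref{lem:V}, Theorem~\ref{thm:abstract} applies to $V$. Its normalisation is $\sqrt n$ if $\Lambda_v$ is bounded, and is asymptotic to $(n\bar\tau\Lambda_v(n))^{1/2}$ otherwise.

Under $\mu$, the last visit to $\Omega$ has law $\bar\tau^{-1}\hat\tau\,d\mu_\Omega$. By ergodicity, the invariance principle remains valid for this absolutely continuous law~\cite{Zweimuller}. The number $n_t$ of returns by time $t$ satisfies $n_t\sim t/\bar\tau$ almost surely. By a random change of time, $S_{n_t}V$ therefore satisfies the invariance principle with normalisation $\sqrt t$ or $(t\Lambda_v(t))^{1/2}$ respectively. In the second case the limit is standard Brownian motion, since $\Lambda_v$ is slowly varying.

The difference $v_t-S_{n_t}V$ is bounded by $\|v\|_\infty$ times the durations of the blocks in progress at times $0$ and $t$. By invariance of $\mu$, these have a law independent of $t$. This proves Theorem~\ref{thm:CLT}.

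For Theorem~\ref{thm:WIP} we need the same difference to be negligible uniformly in time. By Lemma~\ref{lem:rest}, $n^{-1/2}\max_{i\le n}\hat\tau\circ F^i$ is tight, which suffices when $\Lambda_v$ is unbounded. If $L$ is bounded, then Theorem~\ref{thm:norm} shows that $\Lambda_v$ is bounded and, applied to the constant function~$1$, that $t_{\rm neck}\in L^2(\nu)$. So $\hat\tau\in L^2$ by L<br>emma~\ref{lem:rest}, and $\max_{i\le n}\hat\tau\circ F^i=o(\sqrt n)$ almost surely.
\end{proof}

\end{document}
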